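\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\KER}{\mathfrak{Ker}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\toto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

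\title[Central exact sequences and equivariantization]
{Central exact sequences and equivariantization: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugui\`eres and Natale showed that an exact sequence of finite tensor
categories is central exactly when its Hopf monad is cocommutative, and that it
comes from an action of a finite group scheme exactly when this monad is exact
and cocommutative. Their argument goes through the double of a Hopf monad. We
give a direct proof, based on the observation that centrality can be tested on
the endomorphisms of the induced algebra. The base field is arbitrary, and
finiteness is relaxed to the existence of adjoints. In this generality we also
show that the monad is always exact.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem of recognizing equivariantizations
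among the exact sequences of tensor categories of \cite{BN1}. We give a short
proof of the solution found by Brugui\`eres and Natale in \cite{BN2}.

Let $\kk$ be any field. A \emph{tensor category} is a $\kk$-linear abelian rigid
monoidal category with bilinear tensor product, finite dimensional $\Hom$
spaces, objects of finite length, and $\End(\un)=\kk$. \emph{Tensor functors}
are $\kk$-linear, exact and strong monoidal, hence faithful. Objects isomorphic
to some $\un^n$ are called \emph{trivial}.

Throughout, $F\colon\C\to\D$ is a tensor functor with a left adjoint $L$ and a
right adjoint $R$. These always exist when the categories are finite. The
functor $F$ is \emph{dominant} if each object of $\D$ is a subobject of some
$FX$ or, equivalently by duality, if each is a quotient of some $FX$. It is
\emph{normal} if $FR\un$ is trivial (see \cite[Proposition 3.5]{BN1}). An
\emph{exact sequence}
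\[
(\E)\qquad \C'\toto\C\overset{F}{\toto}\D
\]
consists of a normal dominant $F$ and an identification of $\C'$ with the tensor
subcategory $\KER_F$ of those $X$ for which $FX$ is trivial. The fibre functor
$\Hom(\un,F-)$ on $\KER_F$ yields, by Tannaka reconstruction, the
\emph{induced Hopf algebra} $H$.

\subsection*{Hopf monads and central algebras}
The composite $T=FL$ is a Hopf monad on $\D$, with comonoidal structure $T_2$.
It is \emph{cocommutative} if
\[
(x\otimes TY)\,T_2(\un,Y)=(TY\otimes x)\,T_2(Y,\un)
\qquad\text{for all $x\colon T\un\to\un$ and $Y\in\D$.}
\]
The algebra $A=R\un$ carries a canonical half-braiding $\sigma$, recalled in
Section~\ref{s-alg}. The object $\A=(A,\sigma)$ of the center $\Z(\C)$ is the
\emph{induced central algebra}. Write $\bra{X}$ for the full subcategory
generated by an object $X$ under direct sums, tensor products, duals and
subquotients. The sequence $(\E)$ is \emph{central} if the forgetful functor
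$\bra{\A}\to\bra{A}$ is an equivalence.

\subsection*{Characterizations of equivariantizations}
One calls $F$ an \emph{equivariantization} if, up to a tensor equivalence over
$\D$, it is the forgetful functor $\D^G\to\D$ for a tensor action of a finite
group scheme $G$ on $\D$; see Section~\ref{s-actions}. The following statement
contains the two main results of \cite{BN2}, namely Theorems 3.5 and 3.6 there.

\begin{main}
Let $(\E)$ be an exact sequence of tensor categories over $\kk$ in which $F$ has
adjoints. The following are equivalent:
\begin{enumerate}[(i)]
\item $(\E)$ is central;
\item $T$ is cocommutative;
\item $T$ is exact and cocommutative;
\item $F$ is an equivariantization under a finite group scheme $G$.
\end{enumerate}
In this case $H$ is commutative and $G\simeq\Spec H$.
\end{main}

For fusion categories, the criterion in terms of the center goes back to
\cite[Proposition 2.10]{ENO} and \cite[Theorem 4.18]{DGNO}. Outside the
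semisimple case, the only proof of (i)$\iff$(ii) known to us is that of
\cite[Section 5]{BN2}. It uses the centralizer of $T$, a distributive law and
the double of $T$, all from \cite{BV}, to identify $\A$ with the induced algebra
of a functor from $\Z(\C)$ to a relative center. It then compares $(\E)$ with a
second exact sequence.

We use none of these constructions. By adjunction, the endomorphisms of $A$ are
the linear forms on the trivial object $FA$. If they all commute with $\sigma$,
then $F\sigma$ must be the flip. Conversely, half-braidings which $F$ turns into
flips commute with every morphism. This is the new step. That $F\sigma$ is the
flip precisely when $T$ is cocommutative is due to Brugui\`eres and Natale
(\cite{BN1}, \cite[Lemma 3.1]{BN2}), and we reprove it in a few lines.

For (iii)$\iff$(iv) we keep the action constructed in \cite[Section 3.2]{BN2},
written in dual form; a related description of actions, by monoidal functors
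with values in $\OO(G)$-modules, appears in \cite{BG}. We check that its
structure maps are invertible by reducing to free modules, where they send basis
to basis.

The implication (ii)$\implies$(iii) is not needed for the two theorems of
\cite{BN2}. For finite tensor categories over an algebraically closed field it
is known, by \cite[Theorem 2.5]{EO}; see also \cite[Lemma 2.1]{N}. We add a
short proof that covers our setting.

\subsection*{Organization of the text}
Section~\ref{s-central} proves (i)$\iff$(ii), as Theorem~\ref{t-central}. In
Section~\ref{s-equi} we unfold the definition of a group scheme action, prove
(iii)$\iff$(iv) and the last assertion as Theorem~\ref{t-equi}, and obtain
(ii)$\implies$(iii) from Proposition~\ref{p-exact}.

\subsection*{Conventions and notation}
We suppress associativity and unit constraints and the monoidal structure of
$F$, and often write $X$ for $\id_X$. Trivial objects are closed under
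subquotients, since $\un$ is simple, and we identify them with vector spaces by
means of $\Hom(\un,-)$. For $E$ trivial and $Y$ arbitrary, the \emph{flip}
$\tau_{E,Y}\colon E\otimes Y\to Y\otimes E$ is natural in $E$ and $Y$. It is
characterized by either of the conditions
\begin{equation}\label{flip}
\begin{aligned}
(Y\otimes x)\,\tau_{E,Y}&=x\otimes Y &&\text{for all } x\colon E\to\un,\\
\tau_{E,Y}\,(h\otimes Y)&=Y\otimes h &&\text{for all } h\colon \un\to E.
\end{aligned}
\end{equation}

The unit and counit of $F\dashv R$ are $\eta_X$ and $\eps_Y$, and we abbreviate
$\eps_\un$ to $\eps$. The \emph{adjunct} of $f\colon X\to RY$ is $\eps_Y\,Ff$.
The functor $R$ is lax monoidal, where
$R_2(Y,Z)\colon RY\otimes RZ\to R(Y\otimes Z)$ has adjunct
$\eps_Y\otimes\eps_Z$. So $S=FR$ is a monoidal comonad, with
\[
\delta_Y=F\eta_{RY},\qquad S_2=FR_2,\qquad S_0=F\eta_\un .
\]
Since $RY=L({}^\vee Y)^\vee$, duality exchanges $(T,T_2)$ and $(S,S_2)$. Hence
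$T$ is exact if and only if $S$ is, and $T$ is cocommutative if and only if
\begin{equation}\label{comm}
S_2(\un,Y)(h\otimes SY)=S_2(Y,\un)(SY\otimes h)
\quad\text{for all $h\colon\un\to S\un$ and $Y\in\D$.}
\end{equation}

\section{Central exact sequences}\label{s-central}

\subsection{The induced central algebra}\label{s-alg}
We recall the definition of $\sigma$; see \cite{BLV} and
\cite[Section 6]{BN1}. For $X\in\C$ put
\begin{align*}
p_X&=R_2(\un,FX)(A\otimes\eta_X)\colon A\otimes X\to RFX,\\
q_X&=R_2(FX,\un)(\eta_X\otimes A)\colon X\otimes A\to RFX.
\end{align*}
Their adjuncts are $\eps\otimes FX$ and $FX\otimes\eps$. The morphism $p_X$ is
invertible, because composition with it is the bijection
\begin{align*}
\Hom(W,A\otimes X)&\simeq\Hom(W\otimes X^\vee,A)
\simeq\Hom(FW\otimes (FX)^\vee,\un)\\
&\simeq\Hom(FW,FX)\simeq\Hom(W,RFX).
\end{align*}
Symmetrically, $q_X$ is invertible. By definition $\sigma_X=q_X^{-1}p_X$. (In
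\cite{BN2} this formula appears transposed, as a half-braiding on $L\un$.)
Taking adjuncts in $q_X\sigma_X=p_X$ gives
\begin{equation}\label{sigma}
(FX\otimes\eps)\,F\sigma_X=\eps\otimes FX .
\end{equation}

\subsection{Centrality criteria}

\begin{theorem}\label{t-central}
If $F$ is normal, the following are equivalent:
\begin{enumerate}[(i)]
\item the forgetful functor $\bra{\A}\to\bra{A}$ is an equivalence;
\item every endomorphism of the object $A$ of $\C$ is an endomorphism of $\A$;
\item $F\sigma_X=\tau_{FA,FX}$ for all $X\in\C$;
\item $T$ is cocommutative.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). An equivalence is full.

(ii)$\implies$(iii). Every $x\colon FA\to\un$ is the adjunct $\eps\,Ff$ of some
$f\colon A\to A$. Since $f$ commutes with $\sigma$, equation \eqref{sigma} gives
\[
(FX\otimes x)\,F\sigma_X=(FX\otimes\eps)\,F\sigma_X\,(Ff\otimes FX)
=x\otimes FX .
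\]
By \eqref{flip}, $F\sigma_X$ is the flip.

(iii)$\implies$(i). Consider the objects $(V,s)$ of $\Z(\C)$ such that $FV$ is
trivial and every $Fs_X$ is the flip. They are closed under direct sums and
subquotients, because $F$ is exact and flips are natural. They are closed under
tensor products, because
$\tau_{E\otimes E',Y}=(\tau_{E,Y}\otimes E')(E\otimes\tau_{E',Y})$. They are
closed under duals, because the half-braiding of a dual is obtained by
transposition, and the transpose of a flip is a flip. So they include all
objects of $\bra{\A}$.

If $(V,s)$ and $(V',s')$ are two such objects, any $f\colon V\to V'$ in $\C$
satisfies $(X\otimes f)s_X=s'_X(f\otimes X)$, since this holds after applying
the faithful functor $F$. Thus $\bra{\A}\to\bra{A}$ is fully faithful.

Finally, any $V\in\KER_F$ embeds in $RFV\simeq A^n$ through $\eta_V$, as $F$ is
faithful. The cokernel again lies in $\KER_F$, so $V$ is the kernel of a
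morphism $A^n\to A^m$. By fullness this is a morphism $\A^n\to\A^m$, and its
kernel is an object of $\bra{\A}$ lying over $V$. Since $\bra{A}\subset\KER_F$,
the functor is essentially surjective.

(iii)$\implies$(iv). We have $R_2(\un,Y)=R_2(Y,\un)\,\sigma_{RY}$, because by
\eqref{sigma} both sides have adjunct $\eps\otimes\eps_Y$. Applying $F$ and
precomposing with $h\otimes SY$ gives \eqref{comm}.

(iv)$\implies$(iii). Take $Y=FX$ in \eqref{comm} and precompose with $F\eta_X$.
We get $Fp_X\,(h\otimes FX)=Fq_X\,(FX\otimes h)$, that is,
$F\sigma_X\,(h\otimes FX)=FX\otimes h$ for all $h$. Now use \eqref{flip}.
\end{proof}

\section{Equivariantization}\label{s-equi}

If $B$ is a finite dimensional algebra, a \emph{$B$-module in $\D$} is an object
$M$ with an algebra map $B\to\End(M)$. Tensor products over $B$ are the usual
cokernels. We say that $M$ is \emph{free on} a morphism $r\colon Y\to M$ if the
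$B$-linear extension $B\otimes Y\to M$ of $r$ is invertible.

\subsection{Actions of finite group schemes}\label{s-actions}
Let $G$ be a finite group scheme, $\OO=\OO(G)$ its commutative Hopf algebra of
functions, and $\LL$ the tensor category of finite dimensional $\OO$-modules.

Following \cite[Sections 3.2 and 3.3]{BN2}, a \emph{tensor action} of $G$ on
$\D$ is an $\LL$-module category structure $(V,Y)\mapsto V\odot Y$, bilinear and
right exact in $V$, together with $\LL$-module functor structures on
$\otimes\colon\D\boxtimes\D\to\D$ and on the unit $\vect_\kk\to\D$. These are
understood to respect the associativity and unit constraints of $\D$. Here $\LL$
acts on $\vect_\kk$ by forgetting the module structure, and on $\D\boxtimes\D$
by restriction along the product $\OO\otimes\OO\to\OO$. As $\LL$ is rigid,
$\odot$ is exact in each variable.

An object of $\D^G$ is an object $Y$ of $\D$ with a natural family
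$V\odot Y\to V\otimes Y$ compatible with the tensor product and unit of $\LL$.
In other words, it is a lax $\LL$-module functor $\vect_\kk\to\D$. The two
module functor structures above make $\D^G$ monoidal.

The next lemma restates these definitions by evaluating them at $V=\OO$. It does
not involve $F$, and in it $S$ denotes an arbitrary comonad.

\begin{lemma}\label{l-actions}
A tensor action of $G$ on $\D$ amounts to an exact $\kk$-linear monoidal comonad
$S$ on $\D$, with an $\OO$-module structure $h\mapsto h_Y$ on $SY$ natural in
$Y$, such that:
\begin{enumerate}[(a)]
\item for all $h\in\OO$,
\begin{gather*}
\eps_Y\,h_Y=\eps(h)\,\eps_Y,\qquad
\delta_Y\,h_Y=\textstyle\sum (h_{(1)})_{SY}\,S\bigl((h_{(2)})_Y\bigr)\,\delta_Y,\\
S_2\,(h_Y\otimes SZ)=h_{Y\otimes Z}\,S_2=S_2\,(SY\otimes h_Z);
\end{gather*}
\item the morphisms induced by $\eps_Y$, $\delta_Y$, $S_2$ and $S_0$,
\begin{gather*}
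\kk\otimes_\OO SY\to Y,\qquad (\OO\otimes\OO)\otimes_\OO SY\to SSY,\\
SY\otimes_\OO SZ\to S(Y\otimes Z),\qquad \OO\otimes\un\to S\un,
\end{gather*}
are invertible.
\end{enumerate}
Moreover, $\D^G$ is isomorphic, as a monoidal category over $\D$, to the
category $\D^S$ of $S$-comodules.
\end{lemma}

\begin{proof}
Right exact linear functors on $\LL$, and natural transformations between them,
correspond to their $\OO$-linear values at $\OO$, and likewise in several
variables (the Eilenberg--Watts theorem). So $V\odot Y=V\otimes_\OO SY$, where
$S=\OO\odot-$. An element $v\in V$ defines morphisms
\[
v_Y\colon SY\to V\odot Y,\qquad
v_{Y,Z}\colon SY\otimes SZ\to V\otimes_\OO(SY\otimes_\OO SZ).
\]
Each of these families is jointly epimorphic as $v$ varies, and the last object
is the image of $V\odot(Y\boxtimes Z)$ under $\otimes$. The structure maps of an
action are
\begin{gather*}
u\colon\kk\odot Y\to Y,\qquad
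a\colon(V\otimes W)\odot Y\to V\odot(W\odot Y),\\
m\colon V\otimes_\OO(SY\otimes_\OO SZ)\to V\odot(Y\otimes Z),\qquad
n\colon V\otimes\un\to V\odot\un .
\end{gather*}
By the same theorem, they correspond to natural morphisms $\eps_Y$, $\delta_Y$,
$S_2$, $S_0$ satisfying (a), through
\begin{gather*}
u\,1_Y=\eps_Y,\qquad a\,(v\otimes w)_Y=v_{W\odot Y}\,S(w_Y)\,\delta_Y,\\
m\,v_{Y,Z}=v_{Y\otimes Z}\,S_2,\qquad n\,v=v_\un\,S_0 .
\end{gather*}
For $V=W=\OO$ they are the maps in (b), so they are invertible if and only if
(b) holds.

Now substitute these formulas into the axioms. Precomposed with
$(t\otimes v\otimes w)_Y$, the two sides of the pentagon become
$\delta_{SY}\delta_Y$ and $S(\delta_Y)\delta_Y$, each followed by
$t\,S(v)\,SS(w)$ (subscripts omitted). This common factor is the identity for
$t=v=w=1\in\OO$. So the pentagon is equivalent to the coassociativity of
$\delta$. The same substitution turns the remaining axioms into the remaining
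axioms of a monoidal comonad:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{compatibility of}&\text{identity}\\ \hline
a\text{ with }u&\eps_{SY}\,\delta_Y=\id=S(\eps_Y)\,\delta_Y\\
m\text{ with }a&\delta_{Y\otimes Z}\,S_2=S(S_2)\,S_2\,(\delta_Y\otimes\delta_Z)\\
m\text{ with }u&\eps_{Y\otimes Z}\,S_2=\eps_Y\otimes\eps_Z\\
n\text{ with }a\text{ and }u&\delta_\un S_0=S(S_0)\,S_0,\quad \eps_\un S_0=\id\\
m\text{ with associativity in }\D&S_2(S_2\otimes\id)=S_2(\id\otimes S_2)\\
m,n\text{ with the unit of }\D&S_2(S_0\otimes\id)=\id=S_2(\id\otimes S_0).
\end{array}
\]

It remains to describe $\D^G$. Over a rigid category, every lax or oplax module
functor is strong; the inverse of the structure map at $V$ is the mate of the
one at a dual of $V$ \cite[Section 2.1]{DSS}. So an object of $\D^G$ is equally
given by a compatible natural family $\beta_V\colon V\otimes Y\to V\odot Y$.
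Natural families correspond to morphisms $r\colon Y\to SY$, by
$\beta_V(v\otimes Y)=v_Y\,r$. By the formulas for $a$ and $u$, compatibility
reads $\delta_Y r=S(r)r$ and $\eps_Y r=\id$. By those for $m$ and $n$, the tensor
product is $(Y\otimes Z,S_2(r\otimes r'))$ and the unit is $(\un,S_0)$. This is
the monoidal category $\D^S$.
\end{proof}

\subsection{The induced Hopf algebra}\label{s-hopf}
Let $F$ be normal, and let $S=FR$ again. On trivial objects $R$ is right adjoint
to the fibre functor of $\KER_F$, so $S$ restricts to the comonad of that fibre
functor. Hence the induced Hopf algebra is $H=\Hom(\un,S\un)$, with unit $S_0$,
counit $\eps$, and product and coproduct given by
\[
hh'=S_2(\un,\un)(h\otimes h'),\qquad
\delta_\un\,h=\textstyle\sum S(h_{(2)})\,h_{(1)} .
\]
(We use left comodules. Right comodules would reverse the coproduct, and for
commutative $H$ the antipode identifies the two choices.)

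The formula
\[
h_Y=S_2(\un,Y)(h\otimes SY)
\]
makes $SY$ an $H$-module, naturally in $Y$. The counit and coproduct of $S$ are
monoidal transformations; writing this for the pair $(\un,Y)$ and precomposing
with $h\otimes SY$ gives the first line of (a).

For $X\in\C$ put $r_X=F\eta_X\colon FX\to SFX$. Its $H$-linear extension is the
isomorphism $Fp_X$, so
\begin{equation}\label{free}
SFX\text{ is the free $H$-module on }r_X .
\end{equation}
The triangle identity, the naturality of $\eta$ and its monoidality give
\begin{equation}\label{basis}
\eps_{FX}\,r_X=\id,\qquad \delta_{FX}\,r_X=S(r_X)\,r_X,\qquad
S_2\,(r_X\otimes r_{X'})=r_{X\otimes X'} .
\end{equation}

\subsection{The equivariantization criterion}

\begin{theorem}\label{t-equi}
If $F$ is normal and dominant, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is an equivariantization under a finite group scheme $G$;
\item $T$ is exact and cocommutative.
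\end{enumerate}
In this case $H$ is commutative and $G\simeq\Spec H$.
\end{theorem}

\begin{proof}
(i)$\implies$(ii). We may assume that $F$ is the forgetful functor $\D^S\to\D$,
with $S$ as in Lemma~\ref{l-actions}. Its monoidal comonad is $S$ itself, which
is exact. The map $\OO\to H$, $h\mapsto h_\un S_0$, is bijective by (b) and is a
bialgebra map by (a). By the second line of (a), both sides of \eqref{comm} for
the element $h_\un S_0$ are equal to $h_Y$. So $T$ is cocommutative.

(ii)$\implies$(i). Equation \eqref{comm} for $Y=\un$ says that $H$ is
commutative. We apply Lemma~\ref{l-actions} to $\OO=H$ and $S=FR$. The first
line of (a) was noted above. The second follows from the associativity of $S_2$,
since by \eqref{comm} we may let $h$ act from either side.

In (b), the last map is invertible by the definition of $H$. The other three are
natural transformations between functors which are right exact in each variable,
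because $S$ is exact. By dominance, every $Y\in\D$ has a presentation
$FX_1\to FX_0\to Y\to0$. So we may assume that $Y=FX$ and $Z=FX'$. By
\eqref{free}, the three sources are then free over $\kk$, $H\otimes H$ and $H$,
on $r_X$, $r_X$ and $r_X\otimes r_{X'}$ respectively. The three targets are free
over the same algebras, on $\id$, $S(r_X)r_X$ and $r_{X\otimes X'}$; for the
second, use \eqref{free} twice:
\[
SSFX\simeq S(H\otimes FX)\simeq H\otimes SFX\simeq H\otimes H\otimes FX .
\]
By \eqref{basis} each map sends basis to basis, and is therefore invertible.

Thus $G=\Spec H$ acts on $\D$, with $\D^G=\D^S$. By Beck's theorem
\cite[VI.7]{ML}, a faithful exact functor between abelian categories which has a
right adjoint is comonadic. So $X\mapsto(FX,r_X)$ is an equivalence $\C\to\D^S$
over $\D$, and it is monoidal by \eqref{basis}.
\end{proof}

\subsection{Exactness of the monad}
Theorems~\ref{t-central} and~\ref{t-equi} already give the two theorems of
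\cite{BN2}. The following proposition completes the proof of the Main Theorem.

\begin{proposition}\label{p-exact}
If $F$ is normal and dominant, then $R$ is exact, and hence so are $S$ and $T$.
\end{proposition}

\begin{proof}
Let $f\colon Y\to Z$ be an epimorphism; we must show that $Rf$ is one. Since
$R\eps_Z$ is a split epimorphism, we may replace $f$ by its pullback along
$\eps_Z\colon FRZ\to Z$, and so assume that $Z=FX$.

The object $M=\coker(Rf)$ is a left $A$-module, and $FM=\coker(Sf)$ is an
$H$-module. By \eqref{free} and \eqref{basis}, $\eps_{FX}$ identifies
$\kk\otimes_H SFX$ with $FX$. Therefore
\[
\kk\otimes_H FM\simeq\coker(\eps_{FX}\,Sf)=\coker(f\,\eps_Y).
\]
By dominance there is an epimorphism $FX'\to Y$. It factors through $\eps_Y$, so
$\eps_Y$ is an epimorphism and the cokernel above is zero. This means that
$FM=(\ker\eps)\cdot FM$.

Like any finite dimensional Hopf algebra, $H$ contains an element $\Lambda\ne0$
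with $\Lambda h=\eps(h)\Lambda$ for all $h$ \cite{LS}. It kills $FM$, so the
annihilator $J$ of $FM$ is a nonzero ideal of $H$. Moreover $J=FI$, where $I$ is
the kernel of the morphism $A\to M\otimes{}^\vee M$ given by the action.
Naturality of $\eta$ along $I\subset A$ shows that
$\Delta(J)\subset H\otimes J$.

We finish with the usual argument for Hopf modules. Since
$h=\sum h_{(1)}\eps(h_{(2)})$, the counit does not vanish on $J$. Choose $h\in J$
with $\eps(h)=1$. If $\mathsf{s}$ is the antipode, then
$1=\sum\mathsf{s}(h_{(1)})h_{(2)}\in J$. Hence $FM=0$, and so $M=0$.
\end{proof}

\end{document}
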